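# Event-Triggered Control of a Re-Entrant Manufacturing Model With Arbitrary Dwell Time and Optimal Decay Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlocal transport model of a highly re-entrant factory controlled by a piecewise constant influx. Diagne and Karafyllis stabilized it with an event-triggered state feedback whose guaranteed dwell time and exponential rate depend on the initial condition. For every prescribed $\tau>0$, we construct a controller that measures only the total load, keeps its updates at least $\tau$ apart for all initial conditions, and makes the logarithmic norm of the state decay faster than any exponential. If $\tau$ is shorter than the nominal cycle time $1/\lambda_s$, or if the speed function is slightly smoother than $C^1$ at the set point, the norm is at most $\exp(-\lambda_st\ln t+O(t))$. When the speed has nonzero slope at the set point, no controller with a positive dwell time can improve the coefficient $\lambda_s$. We also make the known semi-global sampled-data result global, with a bound on the sampling period that is within ten percent of the best possible.

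## 1. Introduction

When an actuator is reached through a shared network, or when changing its setting is costly, the input should be updated as rarely as possible. Event-triggered control lets the response of the plant decide when to update [1,2]. Two competing quantities measure the quality of such a design:

- the dwell time, that is, the guaranteed distance between updates, which ideally does not depend on the initial condition;
- the rate at which the closed loop converges.

For infinite-dimensional plants, event-triggered designs are available for linear hyperbolic systems [3,4], parabolic equations [5] and linear systems with a Lipschitz input nonlinearity [6]. A uniform dwell time cannot be taken for granted: [7] exhibits a linear feedback loop for which no triggering rule gives both a uniform dwell time and bounded trajectories.

Factories with many re-entrant production steps are described by a transport equation whose speed depends on the total load [8]. Its well-posedness is studied in [9] and its stabilization by continuously updated feedback in [10–13]. In particular, a continuously updated influx achieves finite-time stability [13].

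The closest work to ours, and the strongest result we know for piecewise constant influx, is that of Diagne and Karafyllis [14]. Their event generator uses the whole density profile. Its guaranteed dwell time tends to zero when the initial condition or the requested rate grows, and the corresponding sampled-data theorem is semi-global. Output feedback is left there as future work.

Here we show that any dwell time is compatible with global, faster than exponential stabilization from measurements of the total load alone (Theorem 2). We identify the best possible decay rate (Theorems 2 and 3). For the feedback law of [14], under the hypotheses made there, we prove global sampled-data stabilization (Theorem 4) and give a simple event generator that attains the optimal rate with a uniform dwell time (Theorem 5).

Several of our tools come from elsewhere. Relative entropy is an established Lyapunov function for fluid models of queueing networks [15,16]. The balance that we derive for it resembles the dissipation inequality of sampled negative imaginary systems [17]. Feeding back past model residuals is borrowed from system level synthesis [18], and our lower bound uses a composition formula from total positivity [19].

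Section 2 presents the model and Section 3 its solutions. Section 4 contains the main results, Section 5 two examples, and Section 6 the conclusions.

**Notation.**

- $\rho[t]$ is the profile $\rho(t,\cdot)$ on $(0,1]$. For a set point $\rho_s>0$, $X$ is the set of Borel functions $\rho:(0,1]\to(0,\infty)$ with
$$|\rho|_*:=\sup_{0<x\le1}|\ln(\rho(x)/\rho_s)|<\infty .$$
It contains the state space of [14].
- $Y$ is the space of bounded real Borel functions on $[0,1)$, with the supremum norm $\|\cdot\|$.
- $C,c$ are positive constants that may change from line to line. They depend only on the plant and the controller parameters, unless stated otherwise. Constants $C_R,c_R$ may also depend on a bound $R\ge|\rho_0|_*$ for the initial condition.

## 2. Continuum Model and Problem Statement

The density $\rho(t,x)$ of parts at stage $x\in[0,1]$ and the total load $W(t)$ satisfy
$$\frac{\partial\rho}{\partial t}+\lambda(W(t))\frac{\partial\rho}{\partial x}=0,\qquad W(t)=\int_0^1\rho(t,x)\,dx, \tag{1}$$
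$$\lambda(W(t))\rho(t,0)=u(t),\qquad \rho[0]=\rho_0\in X. \tag{2}$$
Throughout, the speed $\lambda\in C^1([0,\infty);(0,\infty))$ is non-increasing. The outflux is $y(t)=\lambda(W(t))\rho(t,1)$. The influx has the form
$$u(t)=u_i>0\ \text{ for }t\in[t_i,t_{i+1}),\qquad 0=t_0<t_1<\cdots,\quad t_i\to\infty. \tag{3}$$
We write $\lambda_s=\lambda(\rho_s)$, $u_s=\rho_s\lambda_s$ and $\kappa=-\rho_s\lambda'(\rho_s)/\lambda_s\ge0$.

The design in [14] assumes $|\lambda'|\le K$ and uses
$$u_i=\rho_s\lambda(W(t_i)). \tag{4}$$
For a parameter $\mu>0$ and $R=|\rho_0|_*$, it gives the exponential rate $\mu\lambda(\rho_s\exp(e^\mu R))$. The dwell time and the sampling period guaranteed by its proofs do not exceed
$$\frac{e^{-R}}{\rho_sK}\ln\Big(1+\frac{Re^{R-\mu}}{\exp(e^\mu R)-1}\Big). \tag{5}$$

We need a bound on $\lambda'$ only in Sections 4.3 and 4.4. One statement uses the following condition, which holds whenever $\lambda$ is twice differentiable at $\rho_s$.

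**(H)** For some $\alpha\in(0,1]$, $\ \lambda(W)=\lambda_s+\lambda'(\rho_s)(W-\rho_s)+O(|W-\rho_s|^{1+\alpha})$ as $W\to\rho_s$.

## 3. Notion of Solution and Entropy Balance

As in [9,14], solutions are defined along characteristics. Let $s(t)=\int_0^t\lambda(W(t'))\,dt'$, which counts production cycles. We require
$$\rho(t,x)=b(s(t)-x),\qquad b(-x)=\rho_0(x)\ \ (0<x\le1),\qquad b(s(t))=\frac{u(t)}{\lambda(W(t))}. \tag{6}$$
Consequently,
$$W(t)=\int_{s(t)-1}^{s(t)}b,\qquad \int_{s(t')}^{s(t)}b=\int_{t'}^tu,\qquad \dot W=u-y\ \text{ a.e.} \tag{7}$$
By (6), **once $s(t)\ge1$, the profile $\rho[t]$ is determined by the past values of $u$ and $W$.**

For $p,p'>0$ define $D(p,p')=p\ln(p/p')-p+p'$. It is convex in $p$, and Taylor's formula gives
$$D(p,p')\ge\frac{(p-p')^2}{2\max(p,p')}. \tag{8}$$
The entropy of the state is $H(t)=\int_0^1D(\rho(t,x),\rho_s)\,dx$.

**Theorem 1.** *For every $\rho_0\in X$ and every input (3), problem (1), (2) has a unique solution on $[0,\infty)$, and $\rho[t]\in X$. For constant inputs, $W(t)$ depends continuously on the input value. For $t\in[t_i,t_{i+1}]$,*
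$$H(t)-H(t_i)=\int_{W(t_i)}^{W(t)}\ln\frac{u_i}{\rho_s\lambda(r)}\,dr-\int_{t_i}^tD(y(t'),u_i)\,dt'. \tag{9}$$

The proof is in Appendix A. By (9), the entropy cannot increase over a hold that returns the load to its starting value, however long the hold lasts.

## 4. Event-Triggered and Sampled-Data Control Design

### 4.1 Event-Triggered Control With a Prescribed Dwell Time

Given a reference time $t_*$, introduce the deviations
$$q(\sigma)=\frac{b(s(t_*)+\sigma)}{\rho_s}-1,\qquad w(\sigma)=\int_{\sigma-1}^\sigma q,\qquad v=\frac u{u_s}-1 .$$
The state at $t_*$ is described by $f=q(\cdot-1)\in Y$. For $\sigma\ge0$, (6) becomes
$$1+q(\sigma)=\frac{(1+v)\lambda_s}{\lambda\big(\rho_s(1+w(\sigma))\big)}, \tag{10}$$
with linearization
$$q(\sigma)=v+\kappa w(\sigma). \tag{11}$$
For an integer $m\ge1$, solving the Volterra equation (11) on $[0,m)$ with constant $v$ gives $q(m-1+\cdot)=Af+Bv$. Here $A$ is a bounded operator on $Y$ and $B\in Y$.

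**Lemma 1.** *For every odd prime $m$, with at most one exception, there are $L>0$ and bounded linear functionals $k_0,k_1,\dots$ on $Y$ such that the operators $\Phi_0=\mathrm{Id}$, $\Phi_{n+1}=A\Phi_n+Bk_n$ satisfy*
$$\|\Phi_n\|+\|k_n\|\le a_n:=L^{n+1}/(n!)^m. \tag{12}$$

The proof is in Appendix B.

Let $\tau>0$ be the desired dwell time. Put
$$h(W)=\max\{\tau,\,1/\lambda(W+\rho_s)\},\qquad h_0=h(\rho_s).$$
Fix a prime $m\ge\lambda(0)h_0$ covered by Lemma 1, and a threshold $\delta>0$. The controller has two modes.

**Approach mode.** Set $u_0=u_s$ and $t_1=h_0$. At each $t_i$ with $i\ge1$, put $h_i=h(W(t_i))$ and proceed as follows.

1. If $s(t_i)<1$, set $t_{i+1}=t_i+h_i$ and $u_i=\rho_s/h_i$.
2. If $s(t_i)\ge1$ and $|\rho[t_i]|_*>\delta$, set $t_{i+1}=t_i+h_i$. Let $u_i$ be the smallest value in $[\rho_s/h_i,\rho_s\lambda(0)]$ that gives $W(t_{i+1})=\rho_s$.
3. Otherwise, set $i_*=i$ and $t_*=t_i$, and pass permanently to the terminal mode.

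**Terminal mode.** If $\tau<1/\lambda_s$, define the events by $s(t_{i+1})=s(t_i)+1$ and use (4).

If $\tau\ge1/\lambda_s$, define the events by $s(t_{i+1})=s(t_i)+m$. Let $f_n=q(nm-1+\cdot)$ be the state at $t_{i_*+n}$, and apply $u_{i_*+n}=u_s(1+v_n)$, where
$$v_n=\sum_{j=0}^nk_{n-j}(d_j),\qquad d_0=f_0,\qquad d_j=f_j-Af_{j-1}-Bv_{j-1}. \tag{13}$$

The profile is used only when $s\ge1$. Hence $W$ is the only signal that must be measured.

**Theorem 2.** *For every $\tau>0$ there is $\delta>0$ such that, for all $\rho_0\in X$, the closed loop is well defined, $u_i>0$ and $t_{i+1}-t_i\ge\tau$ for all $i$, and the following hold.*

*(a) For every $\gamma>0$ there is a non-decreasing function $\Gamma_\gamma$ with*
$$|\rho[t]|_*\le\Gamma_\gamma(|\rho_0|_*)\,|\rho_0|_*\,e^{-\gamma t},\qquad t\ge0. \tag{14}$$

*(b) If $\tau<1/\lambda_s$, or if (H) holds, there are a constant $C$ and a non-decreasing function $\Gamma$ with*
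$$|\rho[t]|_*\le\Gamma(|\rho_0|_*)\,|\rho_0|_*\Big(\frac C{1+t}\Big)^{\lambda_st},\qquad t\ge0. \tag{15}$$

*Here $\Gamma_\gamma$, $\Gamma$ and $C$ do not depend on $\rho_0$, and the controller does not depend on $\gamma$.*

The proof uses two lemmas concerning the estimate
$$|q(\sigma)|\le\min\Big\{\frac12,\ \|f\|\frac{C^{j+1}}{j!}\Big\},\qquad \sigma\in[j-1,j),\quad j=0,1,2,\dots \tag{16}$$

**Lemma 2.** *Let $N\ge1$ be an integer and $\tau<1/(N\lambda_s)$. Suppose that, from $t_*$ on, the law (4) is applied exactly when $N(s(t)-s(t_*))$ is an integer. If $\|f\|$ is small enough, then (16) holds and the updates are at least $\tau$ apart.*

**Proof.** By (4), $q$ vanishes at every grid point $\sigma_0\in\{0,1/N,2/N,\dots\}$. Between grid points, differentiation of (10) gives, almost everywhere,
$$q'(\sigma)=-\frac{u\,\lambda'(W)}{\lambda(W)^2}\big(q(\sigma)-q(\sigma-1)\big).$$
As long as $W\le2\rho_s$, the coefficient is bounded, and Gronwall's lemma yields
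$$|q(\sigma_0+\xi)|\le C\int_0^\xi|q(\sigma_0-1+r)|\,dr,\qquad 0\le\xi<1/N.$$
Since $\sigma_0-1$ is again a multiple of $1/N$, induction on $j$ gives $|q(\sigma_0+\xi)|\le\|f\|(C\xi)^j/j!$ for $\sigma_0\in[j-1,j)$. In particular, $|q|\le e^C\|f\|$. For small $\|f\|$ it follows that $|q|\le1/2$, that $W$ never reaches $2\rho_s$, and that $\lambda(W)\le1/(N\tau)$. ◁

**Lemma 3.** *Suppose that for every $R$ and every $|\rho_0|_*\le R$ a closed loop admits a time $t_*$ such that (16) holds and*
$$t_*\le C_R,\qquad |\rho[t]|_*\le C_R|\rho_0|_*\ \text{ on }[0,t_*]. \tag{17}$$
*Then (15) holds.*

**Proof.** For $t\ge t_*$ put $\sigma=s(t)-s(t_*)$. Then
$$t-t_*=\int_0^\sigma\frac{dr}{\lambda(\rho_s(1+w(r)))}.$$
By (16), $|w|\le1/2$ and $\int_0^\infty|w|\le C$, so $|\sigma-\lambda_s(t-t_*)|\le C$. The profile $\rho[t]$ involves $q$ only on $[\sigma-1,\sigma)$. Therefore $|\rho[t]|_*\le C_R|\rho_0|_*C^j/j!$ for some $j$ with $|j-\lambda_st|\le C_R$.

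Beyond a time depending only on $R$, the inequality $j!\ge(j/e)^j$ gives
$$\frac{C^j}{j!}\le\Big(\frac{C_1}{1+t}\Big)^{\lambda_st-C_R}\le C_R'\Big(\frac{2C_1}{1+t}\Big)^{\lambda_st},\qquad C_1=\frac{2eC}{\lambda_s}.$$
Before that time, the bound $|\rho[t]|_*\le C_R|\rho_0|_*$ suffices. The best resulting prefactor $\Gamma(R)$ is non-decreasing in $R$. ◁

**Proof of Theorem 2.**

*Step 1: one hold near the equilibrium.* Equation (10) differs from (11) by a remainder $o(|v|+|w|)$, which is $O((|v|+|w|)^{1+\alpha})$ under (H). Also, $|w(\sigma)|\le\|f\|+\int_0^\sigma|q|$. Apply Gronwall's lemma first to (10), and then to the difference between the solutions of (10) and (11).

This gives $C_0\ge1$ and $0<\bar z\le1/(2C_0)$ such that, for constant $v$ and $z=\|f\|+|v|\le\bar z$,
$$|q|\le C_0z\ \text{ on }[-1,m),\qquad \|q(m-1+\cdot)-Af-Bv\|\le\eta(z)z. \tag{18}$$
Here $\eta$ is non-decreasing, $\eta(0+)=0$, and $\eta(z)\le Cz^\alpha$ under (H). During such a hold $u>0$ and $W\le2\rho_s$, so the $m$ cycles end in finite time.

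*Step 2: the approach mode is well defined.* With $u_i=\rho_s/h_i$, we have $W\le W(t_i)+\rho_s$ during the hold. Hence $s(t_{i+1})-s(t_i)\ge1$, and (7) gives $W(t_{i+1})\le u_ih_i=\rho_s$.

With $u_i=\rho_s\lambda(0)$, all material released in the last $1/\lambda(0)\le h_i$ time units is still in the factory. Hence $W(t_{i+1})\ge\rho_s$. By continuity, the value required in rule 2 exists.

The first observation also shows that rule 1 can be used only at $i=1$. Under rule 2, the mass released is $u_ih_i\ge\rho_s=W(t_{i+1})$. By (7) and the positivity of $b$, we again have $s(t_{i+1})-s(t_i)\ge1$. Thus every value of $\rho[t_{i+1}]$ has the form $u_i/\lambda(W(t))$ with $t\in[t_i,t_{i+1})$.

*Step 3: the approach mode ends.* Every hold of this mode lasts $h_i\ge\tau$ and satisfies
$$\rho_s/h_i\le u_i\le\rho_s\lambda(0),\qquad W(t)\le W(t_i)+\rho_s\lambda(0)h_i. \tag{19}$$
For $3\le i<i_*$ we have $W(t_i)=W(t_{i+1})=\rho_s$ and $h_i=h_0$. On these holds, $W\le C$ and the entering densities lie in $[c,C]$, whatever $\rho_0$ is. If $i_*>4$, Step 2 then gives $H(t_4)\le C$, and $y\le C$ on the holds with $4\le i<i_*$.

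On such a hold, (8), (9) and the Cauchy–Schwarz inequality give
$$H(t_i)-H(t_{i+1})\ge c\Big(\int_{t_i}^{t_{i+1}}|\dot W|\Big)^2\ge c\,|\rho[t_{i+1}]|_*^2 .$$
For the last inequality, note that $\rho[t_{i+1}]$ has mean $\rho_s$. So $|\rho[t_{i+1}]|_*$ is at most the oscillation of $\ln\rho[t_{i+1}]$, which by Step 2 is at most the oscillation of $\ln\lambda(W)$ over the hold.

The entropy thus drops by at least $c\delta^2$ on each such hold, except possibly the last. Since $H\ge0$, we get $i_*\le5+C\delta^{-2}$. Iterating (19) gives $t_*\le C_R$ and $|\rho[t]|_*\le C_R$ on $[0,t_*]$.

If $|\rho_0|_*$ is below a fixed small constant, apply (18) with $v=0$ to the first hold, for which $s(t_1)\le\lambda(0)h_0\le m$. We obtain $|\rho[t]|_*\le C|\rho_0|_*\le\delta$ on $[0,t_1]$ and $s(t_1)\ge h_0\lambda(2\rho_s)\ge1$, so $i_*=1$. Together, the two bounds prove (17).

*Step 4: the terminal mode.* Put $\epsilon=\|f_0\|$. For $\delta\le1$ we have $\epsilon\le2|\rho[t_*]|_*\le2\delta$. If $\tau<1/\lambda_s$ and $\delta$ is small, Lemma 2 with $N=1$ and Lemma 3 give the dwell time and (b), hence also (a).

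Now let $\tau\ge1/\lambda_s$. Each hold lasts at least $m/\lambda(0)\ge\tau$. From (13), induction gives $f_n=\sum_{j=0}^n\Phi_{n-j}d_j$. Put $z_n=\|f_n\|+|v_n|$. As long as $z_0,\dots,z_{n-1}\le\bar z$, (12) and (18) imply
$$z_n\le a_n\epsilon+\sum_{j=1}^na_{n-j}\,\eta(z_{j-1})z_{j-1}. \tag{20}$$
For $p\ge2$, let $S(p)=\sum_np^{n+1}a_n<\infty$. Then
$$p^nz_n\le S(p)\epsilon+S(p)\max_{j<n}\eta(z_j)p^jz_j. \tag{21}$$
Choose $\delta$ so small that $2S(2)\epsilon\le\bar z$ and $S(2)\eta(2S(2)\epsilon)\le1/2$. Induction with $p=2$ gives $z_n\le2S(2)2^{-n}\epsilon$ for all $n$. In particular, the terminal mode is well defined and $|q|\le1/2$.

For any $p\ge2$, choose $n_p$ with $S(p)\eta(2^{-n_p}\bar z)\le1/2$. In (21), the terms with $j<n_p$ are bounded by a multiple of $\epsilon$, and the others carry a factor at most $1/2$. Hence $z_n\le C_pp^{-n}\epsilon$, with $C_p$ independent of $\rho_0$. Each hold lasts at most $m/\lambda(2\rho_s)$ and $p$ is arbitrary, so (17) and (18) give (a).

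Finally, assume (H) and put $\bar a_n=2^{mn}a_n$. For $1\le j\le n$,
$$\frac{a_{n-j}\bar a_{j-1}}{\bar a_n}=\Big(2^{j-1-n}\,j\binom nj\Big)^m\le4^{mj}.$$
If $z_j\le2\epsilon\bar a_j$ for all $j<n$, then (20) yields
$$z_n\le\epsilon\bar a_n\Big(1+C\epsilon^\alpha\sum_{j\ge1}4^{mj}\bar a_{j-1}^{\,\alpha}\Big).$$
The series converges, so for small $\delta$ we get $z_n\le2\epsilon\bar a_n$ for every $n$. Together with (18) and $((n+1)m)!\le C^{n+1}(n!)^m$, this gives (16). Lemma 3 now proves (b). ◁

**Remark 1.** The estimates also hold at $x=0$, because $\rho(t,0)$ is a value of $\rho[t']$ for all $t'$ slightly larger than $t$.

**Remark 2.** In [14] the initial condition affects the rate, whereas here it affects the prefactor. Some dependence is unavoidable if $\lambda(W)\to0$ as $W\to\infty$. Indeed, for $\rho_0\equiv\rho_se^R$ and any input, $|\rho[t]|_*\ge R$ at least until time $1/(2\lambda(\rho_se^R/2))$.

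### 4.2 Optimality of the Decay Rate

The next theorem applies even to inputs computed with full knowledge of $\rho_0$.

**Theorem 3.** *Let $\lambda'<0$ on an open interval $I\subseteq(0,\infty)$ containing $\rho_s$. For all $\rho_0$ outside a meagre subset of $C^1([0,1];(0,\infty))$, the following holds. Every input (3) that has $O(t)$ updates in $[0,t]$ and keeps $W$ in $I$ satisfies*
$$\limsup_{t\to\infty}\frac{\ln|\rho[t]|_*}{t\ln t}\ge-\lambda_s. \tag{22}$$

**Proof of Theorem 3.**

*Step 1: reduction.* Let $I_1\subset I_2\subset\cdots$ be nondegenerate compact subintervals of $I$ whose interiors cover $I$. For integers $p,n\ge1$, put $\epsilon_n=n^{-(1+1/p)n}$. Let $S_{p,n}$ be the set of $\rho_0$ for which some input brings $s$ to the value $n$ in such a way that:

- until then, it switches at most $pn$ times, takes values in $[1/p,p]$, and keeps $W$ in $I_p$;
- $|b-\rho_s|\le\epsilon_n$ on $[n-1,n)$.

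If (22) fails, then $W(t)\to\rho_s$, $u(t)\to u_s$ and $s(t)/t\to\lambda_s$. Hence $\rho_0\in\bigcap_{n\ge n_0}S_{p,n}$ for some $p$ and $n_0$. It suffices to show that each closed set $\bigcap_{n\ge n_0}\overline{S_{p,n}}$ has empty interior.

Fix $p$ and a positive $\bar\rho\in C^1([0,1])$. For large $n$ we find points outside $\overline{S_{p,n}}$ that tend to $\bar\rho$. The constants below may depend on $p$ and $\bar\rho$, but not on $n$.

*Step 2: finitely many parameters.* Extend $1/\lambda$ from $I_p$ to a function $\ell\in C^1(\mathbb R)$ that is affine on each side of $I_p$. Then $c\le\ell'\le C$. For a trajectory as in the definition of $S_{p,n}$, let $M_j(\xi)=\int_{j-1}^{j-1+\xi}b$ for $\xi\in[0,1]$. Let $W_j$ be the load when $s=j-1$, and let $\tilde u$ be the input as a function of $s$. Then $M_0(\xi)=\int_{1-\xi}^1\rho_0$ and
$$M_j'=\tilde u(j-1+\xi)\,\ell(W_j+M_j-M_{j-1}),\qquad M_j(0)=0,\qquad 1\le j\le n. \tag{23}$$

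Now treat the $pn$ ordered switching points of $\tilde u$, its $pn+1$ values, and $W_1,\dots,W_n\in I_p$ as free parameters $\pi$. They range over a compact set $\Pi\subset\mathbb R^d$, $d\le(2p+2)n$, of diameter $O(n)$ in the maximum norm.

Put $k=p(4p+5)n$ and $\xi_r=\frac12+\frac r{2k}$. Using (23), define
$$F(\pi,\rho_0)=\big(M_n(\xi_r)-\rho_s\xi_r\big)_{r=1}^k .$$
This map is continuous. For $\rho_0$ near $\bar\rho$, Gronwall's lemma applied $n$ times shows that $|M_j|\le C^{j+1}$ and that $F$ is $C^n$-Lipschitz in $\pi$. Here we use that $\pi\mapsto\tilde u\in L^1(0,n)$ is $Cn$-Lipschitz. By compactness of $\Pi$, every $\rho_0\in\overline{S_{p,n}}$ satisfies $|F(\pi,\rho_0)|_\infty\le\epsilon_n$ for some $\pi$.

*Step 3: a determinant bound.* For $\chi\in[0,2^{-k}]^k$, set
$$\rho_\chi(x)=\bar\rho(x)+\sum_{l=1}^kl\chi_l(1-x)^{l-1}.$$
These functions tend to $\bar\rho$ in $C^1$, uniformly in $\chi$, as $n\to\infty$.

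Fix $\pi$, and let $Z_j$ be the difference of the solutions of (23) for $\chi$ and $\chi'$. Then $Z_0=\sum_l(\chi_l-\chi_l')\xi^l$ and $Z_j'=g_j(Z_j-Z_{j-1})$ with $c\le g_j\le C$. Thus $Z_j=-T_jZ_{j-1}$, where
$$(T_j\varphi)(\xi)=P_j(\xi)\int_0^\xi Q_j\varphi,\qquad P_j(\xi)=\exp\int_0^\xi g_j\ge1,\qquad Q_j=g_j/P_j\ge c .$$
It follows that $F(\pi,\rho_\chi)-F(\pi,\rho_{\chi'})=(-1)^n\mathcal M(\chi-\chi')$ with $\mathcal M_{rl}=(T_n\cdots T_1\xi^l)(\xi_r)$. By the variational equation of (23), the Jacobian matrix of $\chi\mapsto F(\pi,\rho_\chi)$ has the same form.

For $0=x_0\le x_1\le\dots\le x_k\le1$, subtracting consecutive rows gives
$$\det[(T_j\varphi_l)(x_r)]=\prod_rP_j(x_r)\int_{\prod_r[x_{r-1},x_r]}\det[\varphi_l(x'_r)]\prod_rQ_j(x'_r)\,dx' .$$
Comparing with the case $P_j=Q_j=1$, we obtain by induction on $j$
$$\det[(T_j\cdots T_1\xi^l)(x_r)]\ge c^{jk}\det\Big[\frac{l!}{(l+j)!}\,x_r^{\,l+j}\Big]\ge0 .$$
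Vandermonde's formula and $j!/(2k)^j\ge e^{-2k}$ now give
$$\det\mathcal M\ge c^{nk}(n+k)^{-nk}\,2^{-(n+1)k}\prod_{j=1}^{k-1}\frac{j!}{(2k)^j}\ge n^{-nk}e^{-Cn^2}.$$
So $\chi\mapsto F(\pi,\rho_\chi)$ is injective, and its Jacobian determinant is at least $n^{-nk}e^{-Cn^2}$ in modulus.

*Step 4: counting.* For fixed $\pi$, a change of variables shows that the set of $\chi$ with $|F(\pi,\rho_\chi)|_\infty\le2\epsilon_n$ has volume at most
$$(4\epsilon_n)^kn^{nk}e^{Cn^2}\le n^{-(4p+5)n^2}e^{Cn^2}.$$
Since $\epsilon_n\ge n^{-2n}$, the set $\Pi$ has an $\epsilon_nC^{-n}$-net with at most $n^{(4p+4)n^2}e^{Cn^2}$ points. By Step 2, the set $\{\chi:\rho_\chi\in\overline{S_{p,n}}\}$ therefore has volume at most $n^{-n^2}e^{Cn^2}$. For large $n$, this is less than the volume $2^{-k^2}$ of the cube. ◁

**Remark 3.** If $\lambda'<0$ on $(0,\infty)$, the condition on $W$ is void. If only $\lambda'(\rho_s)\ne0$ is known, any estimate of the form (15) keeps $W$ near $\rho_s$ for small $|\rho_0|_*$. Hence no controller with a positive dwell time, even one depending on $\rho_0$, satisfies (15) with a number larger than $\lambda_s$ in the exponent. In particular, the finite-time stability of [13] cannot be recovered.

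### 4.3 Global Sampled-Data Stabilization for Arbitrary Schedules

The controller of Theorem 2 relies on predictions from the model. We now return to the law (4), which needs only samples of $W$.

**Theorem 4.** *Suppose that $|\lambda'|\le K$ and $\theta:=\rho_sK\bar\tau<1$. There are $\gamma>0$ and a non-decreasing $\Gamma_\gamma$ such that (14) holds under the law (4), for every $\rho_0\in X$ and every schedule (3) with $t_{i+1}-t_i\le\bar\tau$.*

**Proof of Theorem 4.** For $t\in(t_i,t_{i+1}]$, put $U=u_i(t-t_i)$ and $\Delta=W(t)-W(t_i)$. The outflow over $[t_i,t]$ is $U-\Delta>0$. By Jensen's inequality,
$$\int_{t_i}^tD(y,u_i)\ge D(U-\Delta,U)=-\int_0^\Delta\ln(1-r/U)\,dr. \tag{24}$$
Since $K/\lambda(W(t_i))\le\theta/U$, the ratio $\lambda(W(t_i)+r)/\lambda(W(t_i))$ is at least $1-\theta r/U$ for $r\ge0$, and at most $1-\theta r/U$ for $r\le0$. For either sign of $\Delta$, the first integral in (9) is therefore at most
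$$-\int_0^\Delta\ln(1-\theta r/U)\,dr. \tag{25}$$
As $|\ln(1-\theta z)|\le|\ln(1-z)|$ for $z<1$, we conclude that
$$H(t)\le H(t_i)\le H(0)\le C_R|\rho_0|_*^2 .$$

Jensen's inequality also gives $D(W,\rho_s)\le H$. Thus $W\le C_R$ and, by (8), $(W-\rho_s)^2\le C_RH$. For $t\in[t_i,t_{i+1})$, it follows that
$$\Big|\ln\frac{\rho(t,0)}{\rho_s}\Big|=\Big|\ln\frac{\lambda(W(t_i))}{\lambda(W(t))}\Big|\le C_R|W(t)-W(t_i)|\le C_R\sqrt{H(t_i)}. \tag{26}$$
Hence $|\rho[t]|_*\le C_R|\rho_0|_*$, both $u$ and $y$ lie in $[c_R,C_R]$, and $\Delta/U\ge-C_R$.

On $[-C_R,1)$ we have the stronger inequality $|\ln(1-\theta z)|\le(1-c_R)|\ln(1-z)|$. Comparing (24) with (25) again and using (8), we get
$$H(t_i)-H(t_{i+1})\ge c_R\int_{t_i}^{t_{i+1}}\dot W^2 .$$
Since $W\le C_R$, one cycle lasts at most some $T_R$. Given $t_j$, let $t_l$ be the first sampling time with $t_l\ge t_j+T_R$. Then $t_l-t_j\le T_R+\bar\tau$, and all of $\rho[t_l]$ entered during $[t_j,t_l)$. By (26),
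$$H(t_l)\le C_R|\rho[t_l]|_*^2\le C_R\Big(\int_{t_j}^{t_l}|\dot W|\Big)^2\le C_R\big(H(t_j)-H(t_l)\big).$$
So $H$ decays exponentially, and (26) gives $|\rho[t]|_*\le C_Re^{-c_Rt}|\rho_0|_*$ for every admissible schedule.

In particular, $|\rho[t_i]|_*\le1$ at some sampling time $t_i\le C_R$. Restarting the estimate there with $R=1$ gives a rate $\gamma$ independent of $R$. ◁

### 4.4 Optimal Decay Under the Sampled Feedback Law

Choose $\bar\tau<1/(\rho_sK)$, an integer $N$, and $\tau>0$ with $\tau<1/(N\lambda_s)<\bar\tau/2$. Consider the event generator
$$t_{i+1}=\min\Big\{t_i+\bar\tau,\ \inf\{t\ge t_i+\tau:\ Ns(t)\in\mathbb Z\}\Big\}. \tag{27}$$
It requires only a clock and the integral of $\lambda(W)$.

**Theorem 5.** *Suppose that $|\lambda'|\le K$. Under (4) and (27), every $\rho_0\in X$ gives $t_{i+1}-t_i\ge\tau$ for all $i$, and estimate (15) holds.*

**Proof of Theorem 5.** The gaps lie in $[\tau,\bar\tau]$, so Theorem 4 applies. After a time $C_R$, the state remains small enough for Lemma 2, and $\tau<1/(N\lambda(W))<\bar\tau/2$. From then on, the times at which $Ns(t)$ is an integer are more than $\tau$ and less than $\bar\tau/2$ apart.

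A window $[t_i+\tau,t_i+\bar\tau]$ is longer than $\bar\tau/2$, so some event $t_*\le C_R$ occurs at one of these times. The later events are exactly the subsequent such times. Lemma 2 gives (16), Theorem 4 gives (17), and Lemma 3 gives (15). ◁

## 5. Examples

### 5.1 Event-triggered control

The example of [14] has $\lambda(W)=1/(1+W)$, $\rho_s=1$ and $\rho_0(x)=6+\sin(\pi x)$. Here $K=1$, $\lambda_s=1/2$ and $R=\ln7$, so the bound (5) is below $0.17$ for every $\mu>0$.

For all initial conditions, Theorem 4 allows any sampling period below $1$. Theorem 5, with $N=5$ and $\bar\tau=0.9$, gives the dwell time $0.39$ and the decay $(C/(1+t))^{t/2}$. Theorem 2 gives a decay of this form for any dwell time. By Theorem 3, the exponent $t/2$ cannot be replaced by a larger multiple of $t$.

### 5.2 Sampled-data control

We show that Theorem 4 fails for every $\theta>\ln3\approx1.0986$. Let $n$ be odd and take
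$$\rho_s=1,\qquad \bar\tau=2/n,\qquad t_i=i\bar\tau,\qquad K=\theta/\bar\tau,\qquad \lambda(W)=1-\tfrac12\tanh(2K(W-1)).$$
With reference time $t_*=0$, the linearized closed loop is
$$q(\sigma)=K\big(w(\sigma)-w(i\bar\tau)\big),\qquad \sigma\in[i\bar\tau,(i+1)\bar\tau). \tag{28}$$
Equivalently, $q(i\bar\tau)=0$, and on each such interval $q$ is absolutely continuous with $q'=K(q-q(\cdot-1))$.

For $\beta\in\mathbb C\setminus\{0\}$ put $p=-\beta^{-n}$. For $j\ge-n$ and $0\le\xi<1/n$, define
$$q(j/n+\xi)=\begin{cases}\beta^je^{K\xi}\sinh(pK\xi),&j\text{ even},\\ \beta^je^{K\xi}\cosh(pK\xi),&j\text{ odd}.\end{cases}$$
This function satisfies the differential equation and vanishes at the sampling points. It is continuous at the midpoints of the sampling intervals if
$$\beta+e^{\theta/2}\sinh(\theta\beta^{-n}/2)=0 .$$
Write $\beta=e^{z/n}$. As $n\to\infty$, the left side converges locally uniformly to $1+e^{\theta/2}\sinh(\theta e^{-z}/2)$. Because $e^{\theta/2}\sinh(\theta/2)=(e^\theta-1)/2>1$, the limit has a zero with $e^{-z}\in(-1,0)$, hence with $\operatorname{Re}z>0$. For large odd $n$, Hurwitz's theorem gives a root with $|\beta|>1$. Taking a real or imaginary part, we obtain an unbounded real solution $q$ of (28).

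Suppose that (14) held, and let $q_\epsilon,w_\epsilon$ be the deviations of the nonlinear solution starting from $\rho_0(x)=1+\epsilon q(-x)$. Then $q_\epsilon/\epsilon$ is uniformly bounded, $w_\epsilon/\epsilon$ is uniformly Lipschitz, and $s(t_i)\to i\bar\tau$ as $\epsilon\to0$. Along a subsequence, $w_\epsilon/\epsilon$ converges locally uniformly. By (4) and (10), $q_\epsilon/\epsilon$ then converges almost everywhere to a bounded solution of (28) with the same initial data as $q$. This contradicts uniqueness for (28).

## 6. Concluding Remarks

For the re-entrant factory model, an arbitrarily long dwell time is compatible with global, faster than exponential stabilization from measurements of the total load. Under (H) and $\lambda'(\rho_s)\ne0$, the best achievable decay is $\exp(-(\lambda_s+o(1))t\ln t)$, whatever the dwell time.

Three questions remain open. We do not know whether (H) can be removed from Theorem 2(b) when $\tau\ge1/\lambda_s$. The exact threshold for $\theta$ in Theorem 4 lies in $[1,\ln3]$ but is not determined. Robustness to measurement noise and to errors in $\lambda$ has not been studied.

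## Appendix

### A. Proof of Theorem 1

Let $M(\sigma)=\int_0^\sigma b$ and $U(t)=\int_0^tu$. The problem amounts to
$$M(s(t))=U(t),\qquad \dot s=\lambda\big(U(t)-M(s-1)\big).$$
Suppose that the solution is known up to $t'$, with $\rho[t']\in X$. For $t\in[t',t'+1/\lambda(0)]$, the point $s(t)-1$ lies in $[s(t')-1,s(t')]$. There $M$ is already known, Lipschitz, and at most $U(t')$.

The equation for $s$ is therefore a Lipschitz ordinary differential equation. It has a unique solution on this interval, with $0\le W(t)\le W(0)+U(t)$. The new values $b=u/\lambda(W)$ are bounded above and away from zero, so $\rho[t]\in X$. Iteration gives global existence and uniqueness.

For a constant input, $M(\sigma)=u\,s^{-1}(\sigma)$ for $\sigma\ge0$. If $s$ depends continuously on $u$, uniformly on $[0,t']$, then so does the primitive of $\rho[t']$, uniformly on $[0,1]$. Gronwall's lemma extends the continuous dependence of $s$ and $W$ to the next interval.

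Finally, $H(t)=\int_{s(t)-1}^{s(t)}D(b,\rho_s)$. With $p_0=\rho(t,0)$ and $p_1=\rho(t,1)$, we have almost everywhere
$$\dot H=\lambda(W)\big[D(p_0,\rho_s)-D(p_1,\rho_s)\big]=\lambda(W)\Big[(p_0-p_1)\ln\frac{p_0}{\rho_s}-D(p_1,p_0)\Big].$$
Since $D$ is homogeneous of degree one, this equals $\dot W\ln\frac u{\rho_s\lambda(W)}-D(y,u)$. Integration gives (9). ◁

### B. Proof of Lemma 1

We use two classical results.

- **Hörmander's theorem [20].** If $E_1,E_2$ are entire functions of exponential type and $|E_1(z)|+|E_2(z)|\ge ce^{-C|z|}$ on $\mathbb C$, then $P_1E_1+P_2E_2=1$ for some entire $P_1,P_2$ of exponential type.
- **The Gelfond–Schneider theorem [21].** If $\beta\in\mathbb C$ is algebraic and not rational, then $e^{\mathrm i\pi\beta}$ is transcendental.

If $\kappa=0$, then $A=0$ and we take $k_n=0$. Let $\kappa>0$ and put $E(z)=1-ze^{\kappa(1-z)}$.

*Step 1: the exceptional prime.* Call an odd prime $m$ resonant if $E(z)=E(\zeta z)=0$ for some $z$ and some primitive $m$-th root of unity $\zeta$.

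Zeros of $E$ satisfy $z=e^{\kappa(z-1)}$, so their modulus determines their real part. Hence distinct zeros of equal modulus are conjugate, and $\zeta=\bar z/z$. Moreover, $\zeta=e^{\kappa(\zeta-1)z}$, so $\kappa(\zeta-1)z\in\mathrm i\pi\mathbb Q$. Thus $\kappa z=\mathrm i\pi\beta$ with $\beta\ne0$ algebraic.

Let $m'$ be resonant too, with data $z',\zeta',\beta'$. Then $e^{\mathrm i\pi(\beta-\beta')}=z/z'=\beta/\beta'$ is algebraic. By the Gelfond–Schneider theorem, $\beta-\beta'$ is rational, so $|z|=|z'|$. It follows that $z'\in\{z,\bar z\}$, $\zeta'=\zeta^{\pm1}$ and $m'=m$. So at most one odd prime is resonant.

*Step 2: a Bézout identity.* Let $m$ be a non-resonant odd prime, $\omega=e^{2\pi\mathrm i/m}$ and $1\le l<m$. On the set where $|E(z)|\le1/2$, we have $\kappa\operatorname{Re}z=\ln|z|+O(1)$. So on this set $z/|z|$ approaches $\{\pm\mathrm i\}$ as $|z|\to\infty$.

Since $\omega^l\ne\pm1$, it follows that $|E(z)|+|E(\omega^lz)|\ge1/2$ for large $|z|$. This sum has no zeros, so its infimum over $\mathbb C$ is positive. Apply Hörmander's theorem for each $l$ and multiply the resulting identities. We obtain $P_1,P_2$ of exponential type with
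$$P_1E+P_2\tilde E=1,\qquad \tilde E(z)=\prod_{l=1}^{m-1}E(\omega^lz).$$

*Step 3: the trajectory.* For $f\in Y$ define
$$g(z)=\kappa z\int_0^1e^{\kappa(1-z)(1-r)}f(r)\,dr,$$
$$\psi(z)=-g(z)P_1(z)+\sum_{l=1}^{m-1}(gP_2)(\omega^lz)\prod_{\substack{1\le j<m\\ j\ne l}}E(\omega^jz),$$
$$G(z,\xi)=e^{\kappa(1-z)\xi}\psi(z)-\kappa\int_0^\xi e^{\kappa(1-z)(\xi-r)}f(r)\,dr=:\sum_{j\ge0}q_j(\xi)z^j .$$
The function $G$ is linear in $f$, and $|G(z,\xi)|\le Ce^{C|z|}\|f\|$ for $\xi\in[0,1]$. Cauchy's estimates give
$$|q_j(\xi)|\le C^{j+1}\|f\|/j!. \tag{29}$$
From $\partial_\xi G=\kappa(1-z)G-\kappa f$ we get $q_j'=\kappa(q_j-q_{j-1})$ almost everywhere, where $q_{-1}=f$. The Bézout identity gives
$$G(z,0)-zG(z,1)=E(z)\psi(z)+g(z)=\sum_{l=0}^{m-1}(gP_2\tilde E)(\omega^lz).$$
The right side is invariant under $z\mapsto\omega z$. Therefore $q_j(0)=q_{j-1}(1)$ whenever $j\ge1$ is not a multiple of $m$.

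Set $q(j+\xi)=\operatorname{Re}q_j(\xi)$ for $j\ge-1$ and $0\le\xi<1$. On each $[nm,(n+1)m)$, the function $q-\kappa w$ is Lipschitz with zero derivative. Call its constant value $k_n(f)$. Then $q$ solves (11) with these inputs, so $\Phi_nf=q(nm-1+\cdot)$. Estimate (12) follows from (29) and $(nm-1)!\ge2^{-nm}(n!)^m$ for $n\ge1$. ◁
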